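# Separation and collapse in the hierarchy of Maximality Principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gappo and Lietz showed that $\Sigma_n$-MP$(\mathbb R)$ does not imply $\Pi_n$-MP. We determine the exact consistency strength of this separation and of its dual. We then determine its compatibility with large cardinals. It is consistent with a proper class of supercompact cardinals exactly when $n\ge3$, and with a proper class of extendible cardinals exactly when $n=3$. For c.c.c. forcing with parameters in $H_{\mathfrak c}$, it is refutable in ZFC for $n\geq 3$. Finally, $\Pi_3$-MP$(\mathbb R)$ is consistent with the Ground Axiom.

## 1. Results

For a class $\mathcal P$ of posets, $\Box\varphi$ means that every poset in $\mathcal P$ forces $\varphi$, and $\Diamond\varphi$ means that some poset in $\mathcal P$ does. The scheme $\Gamma$-MP$_{\mathcal P}(A)$ asserts $\Diamond\Box\varphi(a)\to\varphi(a)$ for $\varphi\in\Gamma$ and parameters from $A$. The scheme $\Gamma$-MP$^*_{\mathcal P}(A)$ is its restriction to formulas for which ZFC proves $\varphi\to\Box\varphi$. We omit $\mathcal P$ if it is the class of all posets, and $A$ if it is empty. A cardinal $\kappa$ is *$\Sigma_m$-correct* if $V_\kappa\prec_{\Sigma_m}V$. Throughout, $n\ge2$.

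These principles originate with Stavi–Väänänen and Hamkins. The best previous results on their fragments are the following.

* $\Sigma_n$-MP$^*(\mathbb R)$, $\Pi_n$-MP$(\mathbb R)$ and $\Sigma_n$-MP$(\mathbb R)$ are equiconsistent with a regular $\Sigma_n$-, $\Sigma_{n+1}$- and $\Sigma_{n+2}$-correct cardinal, respectively. The same holds for σ-closed posets with parameters in $H_{\omega_2}$ (Asperó [As]; Gappo–Lietz [GL, Corollary 3.6]).
* The main theorem of [GL] (Theorem 4.1) obtains $\Sigma_n$-MP$(\mathbb R)+\neg\Pi_n$-MP from a regular $\kappa$ with $V_\kappa\prec V$. The model is a forcing extension of $L$.
* A proper class of Woodin cardinals implies $\Pi_2$-MP$(\mathbb R)$ (Woodin), but not $\Sigma_2$-MP$^*$ [GL, §5].
* The Ground Axiom GA, which says that $V$ has no proper ground, is compatible with $\Sigma_2$-MP$^*$ and $\Pi_2$-MP [FGP].

We prove the following.

**Theorem A.**
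1. For $n\ge2$, the theory $\Sigma_n$-MP$(\mathbb R)+\neg\Pi_n$-MP is equiconsistent with a regular $\Sigma_{n+2}$-correct cardinal.
2. For $n\ge3$, the theory $\Pi_n$-MP$(\mathbb R)+\neg\Sigma_n$-MP$^*$ is equiconsistent with a regular $\Sigma_{n+1}$-correct cardinal.

For $n\ge3$, both statements also hold for σ-closed posets, with $H_{\omega_2}$ in place of $\mathbb R$.

**Theorem B.** Let $\Lambda$ be Mahlo.
1. If $V_\Lambda$ has a proper class of supercompact cardinals, then for $n\ge4$ both theories of Theorem A are consistent with a proper class of supercompact cardinals.
2. If $V_\Lambda$ has a proper class of extendible cardinals, then $\Sigma_3$-MP$(\mathbb R)+\neg\Pi_3$-MP is consistent with a proper class of extendible cardinals.

**Theorem C.** The principles $\Sigma_n$-MP$_{\mathcal P}(A)$, $\Pi_{n+1}$-MP$_{\mathcal P}(A)$ and $\Sigma_{n+2}$-MP$^*_{\mathcal P}(A)$ are equivalent in each of these cases:
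1. $\mathcal P$ is all posets, $A=\mathbb R$, $n\ge4$, and there is an extendible cardinal (or merely, the mantle is a ground).
2. $\mathcal P$ is the c.c.c. posets, $A=H_{\mathfrak c}$, and $n\ge3$.

**Theorem D.** If there is a Mahlo cardinal, then GA $+\ \Pi_3$-MP$(\mathbb R)$ is consistent.

Gappo and Lietz ask for which $n$ their separation is compatible with supercompact or extendible cardinals. Theorems B and C, with Woodin's theorem, give the full answer, relative to the hypotheses of Theorem B:

| $\Sigma_n$-MP$(\mathbb R)+\neg\Pi_n$-MP with a proper class of | $n=2$ | $n=3$ | $n\ge4$ |
|---|---|---|---|
| supercompact cardinals | inconsistent | consistent | consistent |
| extendible cardinals | inconsistent | consistent | inconsistent |

Theorem A(2) answers [GL, Question 3.7] positively for all posets and for σ-closed posets. Theorem C(2) answers it negatively for c.c.c. posets when $n\ge4$. Theorem D answers [GL, Question 3.8]. We do not settle the separation problem for proper forcing, or for c.c.c. forcing with only real parameters.

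The separations for $n\ge 3$ code an ordinal-valued function into the continuum function. Its lim inf and lim sup are invariant under set forcing, and we arrange that one of them is exactly $\omega_1$.

## 2. Proof of Theorem C

We use these known facts.

* Grounds are uniformly definable. "$r$ indexes a ground $W_r$" is $\Pi_2$, where $r$ includes a poset and a generic filter. For $k\ge2$, relativization to $W_r$ preserves $\Sigma_k$ and $\Pi_k$ (see [GL, §3.2.2]).
* An extendible cardinal implies that the mantle $\mathbb M$ is a ground [U2]. In that case $\mathbb M$ is the least ground of every forcing extension [U1].
* A c.c.c. ground has the $\omega_2$-cover and $\omega_2$-approximation properties [U1, §4]. By Hamkins' uniqueness theorem (see [U1, §3]), it is therefore determined by its power set of $\omega_2$.

Let $H$ denote $H_{\omega_1}$ in case 1 and $H_{\mathfrak c}$ in case 2, computed in the current model. Its elements are allowed as parameters, and it only grows in $\mathcal P$-extensions.

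In case 1, say that a real $b$ *names* the ground $\mathbb M[b]$. In case 2, say that $b$ *names* $W$ if $W$ is a c.c.c. ground and $b=\mathcal P(\omega_2)^W$. In both cases $b$ names at most one ground, and it names the same ground in all $\mathcal P$-extensions.

An index of the named ground is recognized by a $\Sigma_n$ formula. In case 1, the formula says that $b\in W_r$ and no proper ground of $W_r$ contains $b$, which is $\Pi_3$. In case 2, it says that the poset of $r$ is c.c.c. in $W_r$ and $\mathcal P(\omega_2)^{W_r}=b$, which is $\Sigma_3$.

So for every $\Sigma_n$ formula $\chi$, the following is $\Sigma_n$:
$$\theta_\chi(b,a):\quad b\text{ names a ground }W\ni a,\ \text{ and }\ \exists x\in W\cap H\ \forall y\in W\cap H\ \ W\models\chi(x,y,a).$$
The device of bounding both quantifiers comes from [GL, Theorem 3.5]. If $b$ names $W$ and $W\models\forall y\,\chi(x,y,a)$, then $\theta_\chi(b,a)$ holds in every $\mathcal P$-extension in which $x\in H$.

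Assume $\Sigma_n$-MP$_{\mathcal P}(A)$.

**Claim.** Suppose $b\in H$ names $W$, and $a\in W\cap H$. If $k\le n$, $\psi$ is $\Pi_k$ and $W\models\exists x\,\psi(x,a)$, then there is a witness in $W\cap H$.

*Proof.* We use induction on $k$. Write $\psi=\forall y\,\chi$ with $\chi\in\Sigma_{k-1}$, or with a dummy $y$ if $k=0$. We can force a witness into $H$, so $\Diamond\Box\theta_\chi(b,a)$ holds. Hence $\theta_\chi(b,a)$ holds. This gives $x\in W\cap H$ with no counterexample $y\in W\cap H$. By the induction hypothesis there is no counterexample in $W$. ∎

Now let $\varphi=\exists x\forall y\,\chi$ be a provably persistent $\Sigma_{n+2}$ formula, and suppose $\varphi(a)$ is forceable. Take a $\mathcal P$-extension $W$ satisfying $\varphi(a)$. In case 1, collapse further so that $W=\mathbb M[b]$ for a real $b$. Another $\mathcal P$-forcing puts both a name of $W$ and a witness $x\in W$ into $H$. Thus $\Diamond\Box\,\exists b\in H\ \theta_\chi(b,a)$.

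So in $V$ some $b\in H$ satisfies $\theta_\chi(b,a)$. By the Claim, the $\mathcal P$-ground it names satisfies $\varphi(a)$. By persistence, so does $V$. This proves $\Sigma_{n+2}$-MP$^*_{\mathcal P}(A)$.

If $\pi$ is $\Pi_{n+1}$, then $\Box\pi$ is $\Pi_{n+1}$ and provably persistent. So $\Sigma_{n+2}$-MP$^*_{\mathcal P}(A)$ implies $\Pi_{n+1}$-MP$_{\mathcal P}(A)$, which trivially implies $\Sigma_n$-MP$_{\mathcal P}(A)$. ∎

## 3. Tools

### 3.1 Coding

We code into the continuum function, as in Reitz [R]. Fix $d\in\{1,2\}$. Let $K_1$ be the class of beth fixed points and $K_2$ the class of supercompact cardinals. Let $\langle\lambda_\iota\rangle$ enumerate the members of $K_d$ that are not limits of $K_d$. Each $\lambda_\iota$ is $\Sigma_d$-correct and exceeds $\iota$, and the enumeration is $\Delta_{d+1}$. The case $d=2$ is needed only for Theorem B(1).

The *sites* of position $\iota$ are the cardinals $\mu_\xi=\beth_{\lambda_\iota+\omega\cdot(\xi+1)}$ for $\xi<\lambda_\iota$. Put
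$$D(\iota)=\{\xi<\lambda_\iota: 2^{\mu_\xi^+}>\mu_\xi^{++}\}.$$
ZFC proves that a set forcing changes $\lambda_\iota$ and $D(\iota)$ for only boundedly many $\iota$. For $d=2$ this uses the Lévy–Solovay theorem.

Call a model *prepared* if $K_d$ is a proper class and GCH holds at $\mu$ and $\mu^+$ for every site $\mu$. If $d=2$, we also require each $\lambda_\iota$ to be indestructible under ${<}\lambda_\iota$-directed closed forcing.

For $A\subseteq\lambda_\iota$, let $\mathrm{Code}(\iota,A)$ be the full-support product of $\mathrm{Add}(\mu_\xi^+,\mu_\xi^{+++})$ over $\xi\in A$. It is weakly homogeneous, ${\le}\lambda_\iota$-directed closed, and smaller than the next beth fixed point. At each site $\mu$, the product of the earlier factors has size less than $\mu$, and the product of the later factors is closed up to the next site. Hence over a prepared model it preserves strong limit cardinals and forces $D(\iota)=A$.

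A *symbol at $\iota$ with value $v<\lambda_\iota$* is a nonempty $A\subseteq\lambda_\iota$ coding the pair $(V_{\lambda_\iota},v)$, by Gödel pairing and Mostowski collapse. The empty set is the *blank*.

### 3.2 A normal form

Let $\varphi(x)$ be $\Sigma_m$ or $\Pi_m$, with $k=m-d>0$. Write it as $\mathsf Q_1y_1\cdots\mathsf Q_ky_k\,\psi$, where $\psi$ is $\Sigma_d$ or $\Pi_d$. Let $\varphi^\circ(x,\vec\alpha)$ be the result of bounding each $y_i$ by $V_{\alpha_i}$. Then
$$\varphi(x)\iff \mathsf Q_1\alpha_1\cdots\mathsf Q_k\alpha_k\ \varphi^\circ(x,\vec\alpha).\tag{1}$$

Indeed, the truth value of $\mathsf Qy\,\chi$ is the eventual truth value of $\mathsf Qy\in V_\alpha\,\chi$. By Replacement, taking eventual values commutes with bounded quantifiers. Finally, $\varphi^\circ$ is increasing in the existential $\alpha_i$ and decreasing in the universal ones, so the quantifiers in (1) compute these eventual values.

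If $\iota$ exceeds $\vec\alpha$ and the rank of $x$, then $V_{\lambda_\iota}$ evaluates $\varphi^\circ(x,\vec\alpha)$ correctly.

### 3.3 Forcing with initial segments

We use a version of Feferman's arithmetic forcing; compare the strong forcing relation of [GL, §4.1].

Consider a definable class of conditions $s$, each with a length $|s|$, and a definable extension order. Assume that every condition has arbitrarily long extensions and that set-sized chains have common extensions. A *generic* is a filter meeting all dense classes definable with parameters.

Let $R(s,x,\vec\alpha)$ be defined whenever $|s|$ exceeds the ranks of $x$ and $\vec\alpha$, and suppose its truth value is unchanged when $s$ is extended. A *test of level $k$* is $R$ or $\neg R$ preceded by $k$ alternating ordinal quantifiers, with parameters for the remaining variables. Any chain of conditions of unbounded length gives every test a truth value.

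For $s$ longer than the ranks of the parameters, define:

* At level $0$, $s\Vdash\tau$ iff $\tau$ holds for $s$.
* $s\Vdash\exists\alpha\,\tau$ iff $s\Vdash\tau(\alpha)$ for some $\alpha<|s|$.
* $s\Vdash\forall\alpha\,\tau$ iff no extension of $s$ forces the dual test $\exists\alpha\,\neg\tau$.

Forcing is preserved by extension, and densely many conditions force exactly one of a test and its dual. Induction on the level gives (F1) below. Then (F2) and (F3) follow from the last clause of the definition.

**(F1)** A test is true for a generic iff some condition in the generic forces it.

**(F2)** If a universal test is true for all generics through $s$, and $s$ is longer than the ranks of its parameters, then $s$ forces it.

**(F3)** If $s$ forces an existential test of level $2$, then the test is true along every chain of extensions of $s$ of unbounded length, generic or not.

## 4. Proof of Theorems A and B(1)

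Let $M$ be a countable prepared model, and let $n\ge d+2$.

### 4.1 Patterns

A *pattern* is a sequence $s\in M$ of successor length such that each $s(\iota)$ is the blank or a symbol at $\iota$. Write $0^\theta$ for the blank pattern of length $\theta$, and put $P_s=\prod_{\iota<|s|}\mathrm{Code}(\iota,s(\iota))$, with full support.

Let $C=\mathrm{Ord}$ if $n=d+2$. Otherwise let $C$ be the class of $\Sigma_{n-2}$-correct cardinals of $M$.

Let $I$ be an interval $[\delta,\infty)$ or $[0,\delta]$. An *$I$-extension* of $s$ is an end-extension whose new symbols at positions in $C$ have values in $I$. Blanks are always allowed. We call $F$ *$(s,I)$-generic* if it is the union of a generic through $s$ for this order. The order is closed under set-sized chains, so $(M,F)$ satisfies ZFC with the predicate $F$. Replacing $s$ by any pattern $t$ of the same length turns an $(s,I)$-generic into a $(t,I)$-generic.

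Let $M_F=M[G]$ be an extension by the set-support product $P_F$. For each $\iota$, this product factors into $P_{F\restriction\iota}$, of size less than $\lambda_\iota$, and a ${\le}\lambda_\iota$-closed part. It factors similarly at each site. Easton's arguments show that $M_F\models\mathrm{ZFC}$, that strong limit cardinals are preserved, and that $V_{\lambda_\iota}^{M_F}\subseteq M[G\restriction\iota]$.

If $d=2$, each $\lambda_\iota$ remains supercompact, by indestructibility followed by Lévy–Solovay. No new supercompact appears in $(\sup_{\eta<\iota}\lambda_\eta,\lambda_\iota)$. Such a cardinal would exceed $|P_{F\restriction\iota}|$, so it would be ${<}\lambda_\iota$-supercompact in $M$, hence supercompact in $M$.

Thus $M_F$ has the same $\lambda_\iota$ and the same sites as $M$, and $D(\iota)=F(\iota)$ in $M_F$.

For $x\in M$, let $R(s,x,\vec\alpha)$ say that $P_s$ forces $V_{\lambda_{|s|}}\models\varphi^\circ(x,\vec\alpha)$. This relation is $\Delta_{d+1}$. By homogeneity and (1), "$M_F\models\varphi(x)$" is a test about $F$. Write $s\Vdash_I\varphi(x)$ if $s$ forces this test in the $I$-extension order.

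**Lemma 1.**

(a) If $\varphi$ is $\Pi_m$ and $m\ge n$, then $s\Vdash_I\varphi(x)$ is $\Pi_m$ in $s,\delta,x$.

(b) If $\varphi$ is $\Sigma_n$, $J\subseteq I$ and $s\Vdash_I\varphi(x)$, then $s\Vdash_J\varphi(x)$.

*Proof.* For $I=\mathrm{Ord}$, induction shows that forcing is $\Sigma_{d+k}$ for existential tests of level $k\ge1$, and $\Pi_{d+k}$ for universal ones.

We show by induction that forcing is independent of $I$ for universal tests of level $k\le n-d-2$, and hence for existential tests of level $k+1$. Level $0$ is trivial. Let $1\le k\le n-d-2$, and suppose some end-extension $t$ of $s$ forces the dual existential test. Let $\gamma$ be the least member of $C$ above $|s|$. The existence of $t$ is a $\Sigma_{n-2}$ statement about parameters in $V_\gamma$, so there is such a $t$ in $V_\gamma$. Since $|s|$ is a successor, $[|s|,|t|)$ is disjoint from $C$. So $t$ is an $I$-extension for every $I$, as required.

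The $I$-extension relation is $\Sigma_{n-1}$. The complexity bounds therefore continue to hold at all higher levels for every $I$, which gives (a).

In (b), $s\Vdash_I\varphi(x)$ says that for some $\alpha_1<|s|$, no $I$-extension of $s$ forces a certain existential test of level $n-d-1$. Forcing that test is independent of $I$, and every $J$-extension is an $I$-extension. ∎

### 4.2 Obtaining the Maximality Principle

Let $\nu\in\{\omega,\omega_1\}$, and let $\mathcal P$ be the class of ${<}\nu$-closed posets. Put $Q_\gamma=\mathrm{Col}(\nu,{<}\gamma)$. Recall that every poset in $\mathcal P$ is absorbed by $\mathrm{Col}(\nu,[\beta,\gamma))$ for all large $\gamma$, with quotient in $\mathcal P$.

Let $\kappa$ be regular in $M$. We treat two cases together.

* **Case 1:** $\kappa$ is $\Sigma_{n+2}$-correct, $\varphi$ is a universal $\Sigma_n$ formula, and $I_\delta=[\delta,\infty)$.
* **Case 2:** $\kappa$ is $\Sigma_{n+1}$-correct, $\varphi$ is a universal $\Pi_n$ formula, and $I_\delta=[0,\delta]$.

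In both cases there is $m\ge n$ such that $\Box\varphi$ is $\Pi_m$ and $\kappa$ is $\Sigma_{m+1}$-correct.

Call $(\delta,q,\dot a)\in V_\kappa^M$ *good* if there are $\gamma,\theta<\kappa$ such that $q\in Q_\gamma$, $\dot a$ is a $Q_\gamma$-name, and
$$0^\theta\Vdash_{I_\delta}\text{“}q\Vdash_{Q_\gamma}\Box\varphi(\dot a)\text{”}.\tag{2}$$

**Lemma 2.** Let $s$ extend $0^{\kappa+1}$.

(a) Suppose $F$ is $(s,I_\kappa)$-generic, $h\subseteq Q_\kappa$ is generic over $M_F$, and $M_F[h]\models\Diamond\Box\varphi(a)$ with $a\in H_\kappa$. Then there is a good triple $(\delta,q,\dot a)$ with $q\in h$ and $\dot a^h=a$.

(b) If $(\delta,q,\dot a)$ is good and $F$ is $(s,I_\delta)$-generic, then $M_F\models$ "$q\Vdash_{Q_\kappa}\varphi(\dot a)$".

*Proof.* (a) Since $P_F$ is ${\le}\kappa$-closed, $a$ has a $Q_\beta$-name $\dot a\in V_\kappa^M$ for some $\beta<\kappa$. The model $M_F[h\restriction\beta]$ also satisfies $\Diamond\Box\varphi(a)$. By absorption there are $q\in h\restriction\beta$ and $\gamma_0\geq\beta$ with
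$$M_F\models q\Vdash_{Q_{\gamma_0}}\Box\varphi(\dot a).$$
Some initial segment $t$ of $F$ forces this in the $I_\kappa$-order.

Choose $\gamma$ so that $\mathrm{Col}(\nu,[\gamma_0,\gamma))$ absorbs $P_t$. Let $F'$ be any $(0^{|t|},I_\kappa)$-generic. Replacing its initial blanks by $t$ gives a $(t,I_\kappa)$-generic, whose model is the $P_t$-extension of $M_{F'}$. Hence $M_{F'}\models q\Vdash_{Q_\gamma}\Box\varphi(\dot a)$.

By (F2), statement (2) holds with $\delta=\kappa$, this $\gamma$, and some $\theta$. By Lemma 1(a), the existence of $\delta,\theta$ and $\gamma\geq\beta$ satisfying (2) is $\Sigma_{m+1}$. So they can be found below $\kappa$.

(b) Let $F'$ be $F$ with $s$ replaced by blanks, and let $h\ni q$ be generic. By (2), $M_{F'}[h\restriction\gamma]\models\Box\varphi(\dot a^h)$. The model $M_F[h]$ is an extension of this one by $\mathrm{Col}(\nu,[\gamma,\kappa))\times P_s$, which belongs to $\mathcal P$. ∎

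**Lemma 3.** There is a pattern $s^*$ extending $0^{\kappa+1}$ with the following property. For every $(s^*,I_\kappa)$-generic $F$ and every generic $h\subseteq Q_\kappa$, the model $M_F[h]$ satisfies $\Diamond\Box\varphi(a)\to\varphi(a)$ for all $a\in H_\kappa=H_{\nu^+}$.

*Proof. Case 1.* In $M$, well-order the good triples so that $\delta$ is nondecreasing. Starting from $0^{\kappa+1}$, treat them in turn. For $(\delta,q,\dot a)$, take an $I_\delta$-extension of the current pattern that $I_\delta$-forces the $\Sigma_n$ statement "$q\Vdash_{Q_\kappa}\varphi(\dot a)$". One exists by Lemma 2(b) and (F1). At limits, take the union and append a blank. Let $s^*$ be the final pattern.

All steps after the one for $(\delta,q,\dot a)$ are $I_\delta$-extensions, so $s^*$ still $I_\delta$-forces its statement. By Lemma 1(b), $s^*$ also $I_\kappa$-forces it. Now apply Lemma 2(a).

*Case 2.* Take $s^*=0^{\kappa+1}$. Suppose $M_F[h]\models\Diamond\Box\varphi(a)\wedge\neg\varphi(a)$, and take a good $(\delta,q,\dot a)$ from Lemma 2(a). For some $q'\le q$, an initial segment $s\supseteq s^*$ of $F$ $I_\kappa$-forces the $\Sigma_n$ statement "$q'\Vdash_{Q_\kappa}\neg\varphi(\dot a)$". Since $I_\delta\subseteq I_\kappa$, it also $I_\delta$-forces this statement, by Lemma 1(b). This contradicts Lemma 2(b). ∎

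### 4.3 Failure of the other principle

Fix $F$ and $h$ as in Lemma 3.

**Lemma 4.** There is a $\Sigma_{n-1}$ formula $c(\gamma)$, provably invariant under set forcing, that defines $C$ in $M_F$.

*Proof.* This is trivial if $n=d+2$. Otherwise put the $\Pi_{n-2}$ definition of $C$ into the form (1), with $k=n-d-2\ge1$ quantifiers. Let $E$ be the subformula starting at the last quantifier. For fixed parameters, $V^M_{\lambda_\iota}$ agrees with $M$ about $E$ for all large $\iota$.

By genericity, $F$ has unboundedly many symbols. So in $M_F$, each of the following is equivalent to $M\models E$:

* For all large $\iota$, if $D(\iota)$ codes a pair $(N,v)$, then $N\models E$.
* For unboundedly many $\iota$, $D(\iota)$ codes a pair $(N,v)$ with $N\models E$.

These are $\Sigma_{d+2}$ and $\Pi_{d+2}$ respectively, and both are provably invariant under set forcing. If $k=1$, use the first. If $k>1$, substitute for $E$ the one whose leading quantifier matches $\mathsf Q_{k-1}$, obtaining a $\Pi_{n-2}$ formula. The remaining quantifiers range over ordinals, so invariance is retained. ∎

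Let $U_<$ be the sentence

> For unboundedly many $\iota$, $c(\iota)$ holds and $D(\iota)$ codes a pair $(N,v)$ with $v<\nu^+$.

Define $U_\ge$ in the same way with $v\ge\nu^+$. Both sentences are $\Pi_n$. By genericity, the value $\kappa$ occurs at unboundedly many positions in $C$.

In Case 1, the values on $C$ are eventually at least $\kappa$. So $U_<$ is false in $M_F[h]$, where $\kappa=\nu^+$. After forcing with $\mathrm{Col}(\nu,\kappa)$, it is true in all further extensions. Thus $\Pi_n$-MP$_{\mathcal P}$ fails.

In Case 2, the $\Sigma_n$ sentence $\neg U_\ge$ is provably persistent, since $\nu^+$ can only increase. It is false in $M_F[h]$. The values on $C$ are eventually at most $\kappa$, so $\mathrm{Col}(\nu,\kappa)$ forces it. Thus $\Sigma_n$-MP$^*_{\mathcal P}$ fails.

Taking $d=1$ and $M\models V=L$ proves the upper bounds in Theorem A for $n\ge3$, since regular $\Sigma_m$-correct cardinals remain so in $L$. The lower bounds are [GL, Corollary 3.6].

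### 4.4 Supercompact cardinals

For Theorem B(1), take $d=2$. Force GCH below $\Lambda$, preserving supercompactness [Me]. Add a Cohen real. Then iterate the Laver preparations [La] of the $\lambda_\iota$ with Easton support, starting each above the first inaccessible greater than $\sup_{\eta<\iota}\lambda_\eta$.

Before the preparation of $\lambda_\iota$, the forcing is small. Up to and including it, the forcing has size $\lambda_\iota$. Afterwards it is directed closed beyond the sites of $\iota$. So $\lambda_\iota$ is indestructible and the required instances of GCH hold. No supercompact cardinals are created [Ha], and $\Lambda$ remains Mahlo.

Hence the new $V_\Lambda$ is prepared and has an inaccessible $\kappa$ with $V_\kappa\prec V_\Lambda$. Apply §§4.1–4.3 to a countable elementary submodel. Every $\lambda_\iota>\kappa$ is supercompact in $M_F[h]$. ∎

### 4.5 The case $n=2$

Here we follow [GL], using (1) to reduce the hypothesis. Let $d=1$, and let $\kappa$ be regular and $\Sigma_4$-correct in $L$. Let $N=L[G]$ be the extension by the set-support product of the posets $\mathrm{Add}(\lambda_\iota^+,1)$. As in §4.1, $V^N_{\lambda_\iota}\subseteq L[G\restriction\iota]$, and $\kappa$ remains inaccessible.

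Let $x\in V_\kappa^N$. Then $x\in L'=L[G\restriction\iota]$ for some $\iota<\kappa$, and $\kappa$ is $\Sigma_4$-correct in the small extension $L'$. For $\psi\in\Pi_3$, the statement "$N\models\exists y\in V_\alpha\,\psi(x,y)$" is $\Pi_3$ in $L'$, by (1) and homogeneity. If it holds for some $\alpha$, it therefore holds for some $\alpha<\kappa$. So $\kappa$ is $\Sigma_4$-correct in $N$.

Let $h\subseteq\mathrm{Col}(\omega,{<}\kappa)$ be generic. For $\sigma\in\Sigma_2$, the statement "$\exists\gamma\ q\Vdash_{\mathrm{Col}(\omega,<\gamma)}\Box\sigma(\dot a)$" is $\Sigma_4$, so it reflects below $\kappa$. Hence $N[h]\models\Sigma_2$-MP$(\mathbb R)$.

Choose $\iota>\kappa$ so that $V_{\lambda_\iota}^{N[h]}$ satisfies all $\Sigma_2$ statements about reals that are true in $N[h]$. Let $W$ be the ground of $N[h]$ obtained by deleting coordinate $\iota$. It has the same $V_{\lambda_\iota}$, so those statements hold in $W$. A statement $\Diamond\Box\sigma(a)$ true in $W$ is also true in $N[h]$. Thus $W\models\Sigma_2$-MP$(\mathbb R)$.

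Consider the $\Pi_2$ sentence "every $(\lambda_\eta^+)^L$ has a nonconstructible subset all of whose proper initial segments are constructible". It holds in all extensions of $N[h]$. It fails in $W$ at $\eta=\iota$, because the coordinates above $\iota$ add no subset of $\lambda_\iota^+$ and the remaining forcing has size less than $\lambda_\iota$. So $\Pi_2$-MP fails in $W$. This completes Theorem A. ∎

## 5. Iterations with partial memory

The product models above have no least ground, so they have no extendible cardinals. We replace the product by an iteration in which each step is computed in an intermediate model.

From now on $d=1$ and $Q_\gamma=\mathrm{Col}(\omega,{<}\gamma)$. We assume that $\Lambda$ is Mahlo, GCH holds below $\Lambda$, and $\kappa$ is inaccessible with $V_\kappa\prec V_\Lambda$. Forcing GCH preserves extendible cardinals [Ts], so this loses no generality. Statements about generic extensions are interpreted in $V_\Lambda[G]$. Generics over $V_\Lambda$ in the sense of §3.3 exist in $V$, since there are only $\Lambda$ many definable classes.

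A *plan* $F$ over a poset $B\in V_\Lambda$ is a sequence of length at most $\Lambda$, defined recursively together with posets $P_{F\restriction\iota}$. Each $F(\iota)$ is blank or a pair $(B_\iota,\dot A_\iota)$. Here $B_\iota$ is a complete subalgebra of $\mathrm{RO}(P_{F\restriction\iota})$, and $\dot A_\iota$ is a $B_\iota$-name for a subset of $\lambda_\iota$. Positions with $\lambda_\iota\le|B|$ are blank.

A condition in $P_F$ consists of an element of $B$ and a function $p$ on an Easton set of nonblank positions. Each $p(\iota)$ is a $B_\iota$-name, from a canonical full set of names, for an element of $\mathrm{Code}(\iota,\dot A_\iota)$ *as computed in the $B_\iota$-extension*. The order is the usual iteration order.

**Lemma 5.** Let $F$ be a plan of length $\Lambda$ over $B$, and let $G\subseteq P_F$ be generic.

(a) $P_F$ is $\Lambda$-c.c. If $\lambda_\iota>|B|$, then $|P_{F\restriction\iota}|<\lambda_\iota$, and every $\lambda_\iota$-sequence of ordinals in $V[G]$ lies in $V[G\restriction\iota]$. In particular, inaccessibles in $(|B|,\Lambda]$ are preserved. For all large $\iota$, $D(\iota)=A_\iota$ in $V[G]$, where $A_\iota=\emptyset$ at blank positions.

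(b) "$p\Vdash_{P_F}\varphi(\dot x)$" is a test about $F$. If $\varphi$ is $\Sigma_3$, the test is existential of level $2$.

(c) Let $s$ be a plan of length less than $\Lambda$, let $B'$ be a complete subalgebra of $\mathrm{RO}(P_s)$, and let $F'$ be a plan over $B'$ that is blank below $|s|$. If $F$ is $s$ followed by the rest of $F'$, then $P_F$ is equivalent to $B'*(P_s/B'\times P_{F'}/B')$. In particular, the $P_F$-extension of $V_\Lambda$ is set-generic over its $P_{F'}$-extension.

*Proof.* (a) The size bound follows by induction. The chain condition is the usual Δ-system argument at a Mahlo cardinal.

For $\eta\ge\iota$, order the names allowed at $\eta$ by "it is outright forced that $\dot y\le\dot z$". The Easton product $T$ of these term posets is ${\le}\lambda_\iota$-closed. The identity map $P_{F\restriction\iota}\times T\to P_F$ is a projection. Indeed, if $q\le p$, replace each $q(\eta)$ by the $B_\eta$-name equal to $q(\eta)$ where $q(\eta)\le p(\eta)$, and to $p(\eta)$ elsewhere. The result is equivalent to $q$ and lies below $p$ in the product. Easton's lemma now gives the claim about sequences.

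Finally, $P_{F\restriction\iota+1}$ is equivalent to $B_\iota*(\mathrm{Code}(\iota,\dot A_\iota)\times P_{F\restriction\iota}/B_\iota)$, and the last factor has size less than $\lambda_\iota$. So this stage preserves strong limits and codes $A_\iota$. Later stages do not change $V_{\lambda_{\iota+1}}$.

(b) Use (1). Forcing commutes with $\forall\alpha$. It also commutes with $\exists\alpha$, by the $\Lambda$-c.c. and monotonicity. By (a), whether $p\Vdash\varphi^\circ(\dot x,\vec\alpha)$ is decided by $F\restriction\iota$ once $\iota$ exceeds the ranks of $B,p,\dot x,\vec\alpha$.

(c) Write a condition as $(p,r)$ with $p\in P_s$, and let $\pi$ be the projection to $B'$. We argue by induction on the length. Given the factorization below $\iota$, the condition $(p,r\restriction\iota)$ forces an inequality between $B_\iota$-names iff $(\pi(p),r\restriction\iota)$ forces it in $P_{F'\restriction\iota}$. Hence $(p,r)\le(p',r')$ iff $p\le p'$ and $(\pi(p),r)\le(1,r')$ in $P_{F'}$. This is the stated factorization. ∎

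## 6. Proof of Theorem B(2)

Assume that $V_\Lambda$ has a proper class of extendible cardinals.

### 6.1 Tagged patterns

In a *tagged pattern*, each nonblank position $\iota$ carries a symbol, of some value $v$, and a *tag*. The tag is a finitely supported function $e_\iota:\iota\to\mathrm{Ord}$ satisfying
$$e_\iota(c)<\omega^{\min(c,v)+1}\qquad\text{(ordinal exponentiation).}$$
The *memory* of $\iota$ is
$$X_\iota=\{\eta<\iota:\ \eta\text{ is nonblank and }e_\iota\restriction\eta\le e_\eta\text{ pointwise}\}.$$
Call a set $X$ of nonblank positions *closed* if $X_\iota\subseteq X$ for all $\iota\in X$. Each $X_\iota$ is closed.

A tagged pattern determines a plan over the trivial poset. At $\iota$ we code the given symbol, and $B_\iota$ is generated by the conditions with domain contained in $X_\iota$.

By induction, for closed $X$ the conditions with domain contained in $X$ form a complete suborder $P_X$, with projection $p\mapsto p\restriction X$. Indeed, if $q\le p\restriction X$ in $P_X$, then $q$ together with the coordinates of $p$ outside $X$ extends both $p$ and $q$. The poset $P_X$ depends only on the symbols and memories at positions in $X$.

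A *state* is a pair $(s,T)\in V_\Lambda$, where $s$ is a tagged pattern and $T\subseteq|s|$. A state $(s',T')$ is a *$\delta$-extension* of $(s,T)$ if:

* $s'$ end-extends $s$, and $T'\cap|s|=T$;
* every new symbol has value at least $\delta$;
* every new tag has support contained in $T\cup[|s|,\Lambda)$.

This order is transitive and closed under unions of chains of length less than $\Lambda$. A *$\delta$-generic* is the union of the patterns in a generic for this order.

**Lemma 6.** If $F$ is $\delta$-generic, then $P_F$ forces that there is a proper class of extendible cardinals.

*Proof.* By Corazza [Co], every extendible $\rho$ has a Laver function $\ell:\rho\to V_\rho$. This means that for every $x$ and every $\eta>\rho$, there is an elementary $j:V_{\eta+\omega}\to V_{\zeta+\omega}$ with critical point $\rho$, $j(\rho)>\eta$ and $j(\ell)(\rho)=x$. We apply this in $V_\Lambda$, and then show that master conditions are dense, as in Brooke-Taylor [BT].

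*Step 1: embeddings that preserve $F$.* Given a state $(s_0,T_0)$, choose an extendible $\rho$ above $|s_0|$ and $\delta$, with Laver function $\ell$.

A *chunk at $\alpha$* is a tagged pattern on a nonempty interval $[\alpha,\beta)$ whose values are at least $\delta$ and whose tags are supported in $T_0\cup[\alpha,\beta)$. Extend $s_0$ recursively. At length $\alpha$, append $\ell(\alpha)$ if it is a chunk at $\alpha$, and append a blank otherwise. This produces a pattern $s$ of length $\rho$, and $(s,T_0)$ is a $\delta$-extension of $(s_0,T_0)$. By density, the generic contains such states for unboundedly many $\rho$. Fix one.

Let $(t,T)$ be any $\delta$-extension of $(s,T_0)$ of inaccessible length $\eta>\rho$. Then $t\restriction[\rho,\eta)$ is a chunk at $\rho$. Choose $j$ as above with $j(\ell)(\rho)$ equal to this chunk.

The lengths reached in the recursion for $s$ form a club in $\rho$. So the recursion for $j(s)$ reaches length $\rho$, and there it appends this chunk. Its later chunks, and $j(t\restriction[\rho,\eta))$, have tags supported in $T_0\cup[\eta,\zeta)$. Hence $(j(t),T)$ is a $\delta$-extension of $(t,T)$.

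By genericity, for unboundedly many inaccessible $\eta$ there is such a $j$ with $j(F\restriction\eta)=F\restriction\zeta$.

*Step 2: a master condition.* Fix such a $j$, and let
$$Y=\bigcup_{r\in P_{F\restriction\eta}}\operatorname{dom}j(r)\setminus j(\rho).$$
This is an Easton set, since it is a union of $\eta<j(\rho)$ Easton sets lying above $j(\rho)$.

Let $\iota\in Y$. Put $X=X_\iota\cap\eta$ and $e=e_\iota\restriction T_0$. The bound on tags gives $e\in V_\rho$. Since $e_\iota$ is supported in $T_0\cup[j(\rho),\iota)$,
$$X\setminus\rho=\{\xi\in[\rho,\eta):\ \xi\text{ is nonblank and }e\le e_\xi\restriction T_0\}.$$
As $j(e)=e$, it follows that $\iota\in j(X)$. Therefore $j(r)(\iota)=j(r\restriction X)(\iota)$ whenever $\iota\in\operatorname{dom}j(r)$.

Let $Z_\iota$ be the set of evaluations of the names $j(r)(\iota)$, for $r\in G\cap P_X$ with $\iota\in\operatorname{dom}j(r)$. Since $X\subseteq X_\iota$, this set belongs to the $B_\iota$-extension. It has size at most $\eta<\lambda_\iota$. Let $m(\iota)$ be a $B_\iota$-name for a lower bound of $Z_\iota$ if $Z_\iota$ is directed, and for the trivial condition otherwise. This defines a condition $m$ with domain $Y$.

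We show that $r\cup m\le j(r)$ for all $r\in P_{F\restriction\eta}$ simultaneously, by induction on coordinates. Below $j(\rho)$, the condition $j(r)$ equals $r\restriction\rho$. Let $\iota\in\operatorname{dom}j(r)\cap Y$, and take a generic containing $(r\cup m)\restriction\iota$. By the induction hypothesis, it contains $j(r')\restriction\iota$ whenever it contains $r'\in P_{F\restriction\eta}$. Since $j$ preserves the order, $Z_\iota$ is directed. It contains the evaluation of $j(r)(\iota)$, so $m(\iota)\le j(r)(\iota)$, as required.

Thus if $m\in G$, then $j$ lifts to an elementary embedding $V_\eta[G\restriction\eta]\to V_\zeta[G\restriction\zeta]$. By Lemma 5(a), these structures are $V_\eta^{V[G]}$ and $V_\zeta^{V[G]}$.

Every $p\in P_F$ is compatible with $m$ once $p\in P_{F\restriction\eta}$. By density, such lifts exist for unboundedly many $\eta$. So $\rho$ is extendible in $V_\Lambda[G]$. ∎

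### 6.2 The construction below $\kappa$

Let $\sigma$ be a universal $\Sigma_3$ formula. For $x=(q,\dot a)$, consider two statements:

* $\Theta(x,\gamma)$: $q\in Q_\gamma$, $\dot a$ is a $Q_\gamma$-name, and $q\Vdash_{Q_\gamma}\Box\sigma(\dot a)$.
* $\Psi(x)$: $q\Vdash_{Q_\kappa}\sigma(\dot a)$.

The statement $\Psi$ is $\Sigma_3$ in $x$ and $\kappa$.

List the pairs $(p,\dot x)\in V_\kappa$ in order type $\kappa$, each appearing cofinally often. We build states $(s_\xi,T_\xi)\in V_\kappa$ and a nondecreasing sequence $\delta_\xi<\kappa$. Start with the empty state and $\delta_0=0$, and take unions and suprema at limits.

At step $\xi$, suppose the listed pair consists of some $p\in P_{s_\xi}$ and a $P_{s_\xi}$-name $\dot x=\dot x_\xi$. Ask whether there are a proper $\delta_\xi$-extension $(s,T)$ of $(s_\xi,T_\xi)$, ordinals $\delta\ge\delta_\xi$ and $\gamma$, and a condition $p'\le p$ in $P_s$, such that
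$$(s,T)\text{ forces “}p'\Vdash_{P_F}\Theta(\dot x,\gamma)\text{” in the }\delta\text{-extension order}.\tag{3}$$

If so, call the step *successful*. Since $V_\kappa\prec V_\Lambda$, there are witnesses in $V_\kappa$. Call them $(s_{\xi+1},T_{\xi+1})$, $\delta_{\xi+1}$, $\gamma_\xi$ and $p_\xi$. At all other steps, just append a blank.

The union $(s_\kappa,T_\kappa)$ has length $\kappa$. Let $u_0$ be $s_\kappa$ followed by a blank, and let $U_0=T_\kappa\cup\{\kappa\}$.

### 6.3 The construction above $\kappa$

For a tagged pattern $u\supseteq u_0$ and $\delta\le\kappa$, define $u^\delta$ by changing the nonblank positions $\iota>\kappa$ as follows:

* If $e_\iota(\kappa)<\omega^\delta$, make $\iota$ blank.
* If $e_\iota(\kappa)=\omega^\delta+w$, replace this entry of the tag by $w$.

The retained positions above $\kappa$ have value at least $\delta$, by the bound on tags. The set of all retained positions is closed, and their memories are unchanged. So $P_{u^\delta}$ is a complete suborder of $P_u$.

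Call a $\delta$-extension *strong* if every new tag satisfies $e_\iota(\kappa)\ge\omega^\delta$. Suppose $\kappa\in U$. Then $(t,T)\mapsto(t^\delta,T)$ is an isomorphism from the strong $\delta$-extensions of $(u,U)$ onto the $\delta$-extensions of $(u^\delta,U)$. It is onto because $\omega^{\min(\kappa,v)+1}$ is closed under addition and exceeds $\omega^\delta$ when $v\ge\delta$.

Consequently:

> **(4)** If $F$ is generic through $(u,U)$ for strong $\delta$-extensions, then $F^\delta$ is $\delta$-generic through $(u^\delta,U)$. The $P_F$-extension of $V_\Lambda$ is set-generic over its $P_{F^\delta}$-extension.

The second sentence is Lemma 5(c) with $B'=\mathrm{RO}(P_{u^\delta})$.

We now build states $(u_\xi,U_\xi)$ for $\xi\le\kappa$, taking unions at limits. If step $\xi$ of §6.2 was not successful, do nothing.

Otherwise let $\delta=\delta_{\xi+1}$, and take $F$ generic through $(u_\xi,U_\xi)$ for strong $\delta$-extensions. The state $(u_\xi^\delta,U_\xi)$ is a $\delta$-extension of $(s_{\xi+1},T_{\xi+1})$. So (3) and (4) give
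$$p_\xi\Vdash_{P_{F^\delta}}\Theta(\dot x_\xi,\gamma_\xi).$$
Since $\gamma_\xi<\kappa$, the extension by $P_F\times Q_\kappa$ is set-generic over the extension by $P_{F^\delta}\times Q_{\gamma_\xi}$. Therefore
$$p_\xi\Vdash_{P_F}\Psi(\dot x_\xi).\tag{5}$$
Let $(u_{\xi+1},U_{\xi+1})$ be a strong $\delta$-extension of $(u_\xi,U_\xi)$ that forces the test (5) in the strong $\delta$-extension order.

Finally, let $F$ be generic through $(u_\kappa,U_\kappa)$ for strong $\kappa$-extensions. Every extension made after step $\xi$ is a strong $\delta_{\xi+1}$-extension. By Lemma 5(b) and (F3), this $F$ satisfies (5) for every successful $\xi$.

### 6.4 The model

Let $G\times h\subseteq P_F\times Q_\kappa$ be generic. Put $N=V_\Lambda[G][h]$ and $G^\kappa=G\cap P_{F^\kappa}$.

By (4) and Lemma 6, $V_\Lambda[G^\kappa]$ has a proper class of extendible cardinals. So does its set-generic extension $N$.

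In $N$ we have $\omega_1=\kappa$. The values of $F$ are eventually at least $\kappa$, and by genericity they equal $\kappa$ unboundedly often. So the sentence $U_<$ of §4.3, with $C=\mathrm{Ord}$, witnesses $\neg\Pi_3$-MP.

It remains to verify $\Sigma_3$-MP$(\mathbb R)$. Suppose $N\models\Diamond\Box\sigma(a)$ for a real $a$. By Lemma 5(a), there are $\beta,\iota<\kappa$ such that $a$ has a $Q_\beta$-name $\dot a\in V_\kappa[G\restriction\iota]$. The ground $V_\Lambda[G^\kappa][h\restriction\beta]$ of $N$ also satisfies $\Diamond\Box\sigma(a)$. By absorption, there are $q\in h\restriction\beta$ and $\gamma$ such that $V_\Lambda[G^\kappa]\models\Theta(x,\gamma)$, where $x=(q,\dot a)$.

Choose a $P_{F\restriction\iota}$-name $\dot x\in V_\kappa$ for $x$, and choose $p^*\in G^\kappa$ forcing $\Theta(\dot x,\gamma)$. Let $p\le p^*\restriction\kappa$ be any condition in $P_{s_\kappa}$. Then $p'=p\cup p^*\restriction[\kappa,\Lambda)$ also forces $\Theta(\dot x,\gamma)$ in $P_{F^\kappa}$. By (F1), some state in the $\kappa$-generic producing $F^\kappa$ forces this fact. That state witnesses (3), with $\delta=\kappa$, at every sufficiently late step that considers $(p,\dot x)$.

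So the conditions $p_\xi$ from successful steps with $\dot x_\xi=\dot x$ are dense below $p^*\restriction\kappa$. One of them lies in $G$. By (5), $V_\Lambda[G]\models\Psi(x)$. Since $q\in h$, we conclude that $N\models\sigma(a)$. ∎

## 7. Proof of Theorem D

Order the plans over $Q_\kappa$ that lie in $V_\Lambda$ by end-extension. Let $F$ be generic for this order, let $G\subseteq P_F$ be generic, and put $N=V_\Lambda[G]$.

We may always choose $B_\iota=\mathrm{RO}(P_{F\restriction\iota})$. So by density, every set of ordinals in $N$ equals $D(\iota)$ for unboundedly many $\iota$. Every ground of $N$ computes $D(\iota)$ correctly for all large $\iota$, and hence equals $N$. Thus $N\models$ GA.

Suppose toward a contradiction that $\pi$ is $\Pi_3$, $a$ is a real, and $N\models\Diamond\Box\pi(a)\wedge\neg\pi(a)$. By Lemma 5(a), $a$ has a $Q_\beta$-name $\dot a\in V_\kappa$ for some $\beta<\kappa$. There are $p\in G$ and $\gamma$ such that
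$$p\Vdash_{P_F}\neg\pi(\dot a)\qquad\text{and}\qquad p\Vdash_{P_F}\text{“}\mathrm{Col}(\omega,\gamma)\text{ forces }\Box\pi(\dot a)\text{”}.$$
Increasing $\beta$, we may assume that the $Q_\kappa$-coordinate $p_0$ of $p$ lies in $Q_\beta$. Choose an initial segment $s$ of $F$, longer than $\kappa$, that forces both tests and has $p\in P_s$.

Continuations of $s$ correspond exactly to plans over $\mathrm{RO}(P_s)$ that are blank below $|s|$. So $V_\Lambda$ satisfies:

> There are a complete Boolean algebra $B'$ containing $Q_\beta$ as a complete suborder, a nonzero $b\le p_0$ in $B'$, and ordinals $\gamma',\theta$ such that the blank plan of length $\theta$ over $B'$ forces the test "$b\Vdash\mathrm{Col}(\omega,\gamma')$ forces $\Box\pi(\dot a)$".

By elementarity, choose these objects in $V_\kappa$. By the universality of the Lévy collapse, we may regard $B'\times\mathrm{Col}(\omega,\gamma')$ as completely embedded in $\mathrm{RO}(Q_\kappa)$ over $Q_\beta$, and hence in $\mathrm{RO}(P_s)$. Then $b$ is compatible with $p$.

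Let $F'$ be a generic plan over $B'$ that is blank below $|s|$. Let $F^*$ be $s$ followed by the rest of $F'$, and let $G^*\subseteq P_{F^*}$ be a generic containing $b$ and $p$.

By Lemma 5(c), $V_\Lambda[G^*]$ is set-generic over its $P_{F'}\times\mathrm{Col}(\omega,\gamma')$-part. That part satisfies $\Box\pi(\dot a^{G^*})$, so $V_\Lambda[G^*]\models\pi(\dot a^{G^*})$.

But $F^*$ extends $s$, and $\neg\pi$ is $\Sigma_3$. By Lemma 5(b) and (F3), $p\Vdash_{P_{F^*}}\neg\pi(\dot a)$. This is a contradiction. ∎
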